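\documentclass[11pt]{article}

\usepackage[a4paper,top=2cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\BB{\boldsymbol{\mathcal{B}}}
\def\LL{\mathcal{L}}
\def\DD{\mathcal{D}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title{Periodicity up to translation in alternate base systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\BB=(\beta_1,\dots,\beta_p)$ be an alternate base with product $\delta$.
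Mas\'akov\'a and Pelantov\'a proved that if all rationals in $[0,1)$ have
eventually periodic $\BB$-expansions, then $\delta$ is a Pisot or a Salem number
and all $\beta_i$ lie in $\Q(\delta)$. We weaken the hypothesis so that the
implication becomes an equivalence: the conclusion holds if and only if every
finite set of rationals in $[0,1)$ has a translate consisting of numbers with
eventually periodic expansions. The translation can be taken arbitrarily small.
For Salem numbers this is new already when $p=1$, where Schmidt's conjecture
predicts that no translation is needed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Cantor real bases~\cite{CD20,CC21} extend the numeration system of
R\'enyi~\cite{Renyi57} by letting the base change from one position to the next.
When the bases $\beta_i>1$ repeat with period $p$, one speaks of an alternate
base $\BB=(\beta_1,\dots,\beta_p)$. The greedy algorithm writes each $x\in[0,1)$ as
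$$
x=\sum_{i\geq1}\frac{x_i}{\beta_1\cdots\beta_i},
$$
and $\Per(\BB)$ denotes the set of those $x$ whose digit sequence
$x_1x_2\cdots$ is eventually periodic. Throughout,
$\delta=\beta_1\cdots\beta_p$. We say that $\BB$ is \emph{of Pisot type}, or
\emph{of Salem type}, if $\beta_1,\dots,\beta_p\in\Q(\delta)$ and $\delta$ is a
Pisot number, or a Salem number, respectively.

The following theorem goes back to Schmidt~\cite{S80} for $p=1$, and its second
item also to Bertrand~\cite{Bertrand77}.

\begin{theorem}[\cite{MP24,CCK}]\label{thm:known}
Let $\BB$ be an alternate base.
\begin{itemize}
\item[(1)] If $\Q\cap[0,1)\subseteq\Per(\BB)$, then $\BB$ is of Pisot or Salem type.
\item[(2)] If $\BB$ is of Pisot type, then $\Per(\BB)=\Q(\delta)\cap[0,1)$.
\end{itemize}
\end{theorem}

Charlier, Cisternino and Kreczman~\cite{CCK} proved Item (2), and Item (1) with
the hypothesis imposed on all shifts of $\BB$. Item (1) as stated is the main
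theorem of Mas\'akov\'a and Pelantov\'a~\cite[Theorem~A]{MP24}.

The two items do not form an equivalence, because of the Salem case. Schmidt
conjectured that Item (2) holds for a single Salem base. To our knowledge, this
has not been proved or disproved for any Salem number. Boyd~\cite{Boyd89} showed
that the expansion of $1$ is eventually periodic for Salem numbers of degree
four, and Akiyama and Hichri~\cite{AH} did so for a positive proportion of the
powers of any Salem number. The heuristics of~\cite{Boyd96} speak against the
conjecture in large degree. If the greedy algorithm is given up, periodic
representations of all of $\Q(\delta)$ exist by a result of V\'avra~\cite{Vavra}.

We show that a weaker periodicity property of the greedy expansions holds
exactly for the bases of Pisot or Salem type. First we relax the hypothesis of
Item (1).

\begin{maintheorem}\label{thm:A}
Let $\BB$ be an alternate base. Suppose that for some $c>0$ the set $\Per(\BB)$
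contains arithmetic progressions of diameter at least $c$ with arbitrarily many
terms. Then $\BB$ is of Pisot or Salem type.
\end{maintheorem}

The short proof, given in Section~\ref{sec:A}, rests on Schmidt's idea of
evaluating an expansion at an expanding conjugate, as do the proofs
in~\cite{CCK,MP24}. Our principal result is a converse which covers all bases of
Salem type.

\begin{maintheorem}\label{thm:B}
Let $\BB$ be of Pisot or Salem type. Let $L_1,\dots,L_k:\R\to\R$ be non-constant
affine maps with coefficients in $\Q(\delta)$, and let $I$ be a non-empty open
interval which each $L_j$ maps into $[0,1)$. Then there exists $t\in I$ such that
$L_1(t),\dots,L_k(t)\in\Per(\BB)$.
\end{maintheorem}

Theorem~\ref{thm:B} is proved in Section~\ref{sec:B}. Note that one parameter $t$
serves any number of conditions. Density theorems of Szemer\'edi type, even in
the strong form~\cite{OpenAI}, need both the position and the size of a pattern
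to be free, so they do not give such a statement. Together, the two theorems
yield the following characterization.

\begin{maintheorem}\label{thm:C}
For an alternate base $\BB$, the following are equivalent.
\begin{itemize}
\item[(1)] $\delta$ is a Pisot or a Salem number and $\beta_1,\dots,\beta_p\in\Q(\delta)$.
\item[(2)] For every finite $A\subset\Q(\delta)\cap[0,1)$ there are arbitrarily small
$t>0$ with $A+t\subset\Per(\BB)$.
\item[(3)] For every finite $A\subset\Q\cap[0,1)$ there is $t\in\R$ with
$A+t\subset\Per(\BB)$.
\item[(4)] For every $k\geq1$ there is $t>0$ with $t,2t,\dots,kt\in\Per(\BB)$.
\end{itemize}
\end{maintheorem}

The hypothesis of Mas\'akov\'a and Pelantov\'a is condition (3) with $t=0$. We do
not decide whether $t=0$ is always possible in the Salem case, so Schmidt's
conjecture remains open.

\section{Preliminaries}\label{sec:preli}

For $x\in[0,1)$, the greedy digits and remainders are given by $r_0=x$,
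$x_i=\lfloor\beta_ir_{i-1}\rfloor$ and $r_i=\beta_ir_{i-1}-x_i$. We perform $p$
steps at once and put
$$
Tx=r_p=\delta x-d(x),\qquad d(x)=\sum_{i=1}^p x_i\,\beta_{i+1}\cdots\beta_p .
$$
The function $d$ takes values in a finite set $\DD$ contained in the field
$F=\Q(\beta_1,\dots,\beta_p)$. Write
$$
v_n(x)=x-\delta^{-n}T^nx=\sum_{i=1}^n d(T^{i-1}x)\,\delta^{-i}.
$$
A number $x$ lies in $\Per(\BB)$ if and only if $T^nx=T^{n'}x$ for some $n<n'$.
In particular, $\Per(\BB)\subset F$.

The numbers sharing their first $pn$ digits form a \emph{cylinder of level $n$}.
By induction on the number of digits, it is an interval $[v,v')$ on which
$v_n(x)=v$ and $T^nx=\delta^n(x-v)$. We call $v$ a \emph{vertex of level $n$}.
Thus the vertices of level $n$ are the solutions of $T^nv=0$. The interval
$[0,\delta^{-n})$ is a cylinder of level $n$. Consequently,
\begin{equation}\label{eq:full}
\text{for any vertex $v$ and all large $n$, the interval $[v,v+\delta^{-n})$ is a
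cylinder of level $n$.}
\end{equation}
Since vertices are dense, every open subinterval of $[0,1)$ contains such a cylinder.

The transfer operator $\LL\varphi(x)=\delta^{-1}\sum_{Ty=x}\varphi(y)$ satisfies
$\int (f\circ T)\,\varphi=\int f\,\LL\varphi$. The next estimate is of a classical
kind, see~\cite{HK82}, and~\cite{CCD} for the invariant density in alternate
bases. We include a proof by the usual coupling argument.

\begin{lemma}\label{l:mixing}
There are a bounded function $h$ and constants $C>0$, $0<\kappa<1$ such that
$$
\sup\big|\LL^n\mathbf 1_J-|J|\,h\big|\leq C\kappa^n
\qquad\text{for all } n\geq0 \text{ and } J=[a,b)\subset[0,1).
$$
Moreover, any interval $J\subset[0,1)$ contains at most
$C\delta^n(|J|+\kappa^n)$ vertices of level $n$.
\end{lemma}

\begin{proof}
Let $\varphi\geq0$ be non-increasing with integral $1$. Each branch of $T$ is
increasing and its image starts at $0$, so $\LL\varphi$ has the same properties.
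A non-zero vertex $v$ of level $1$ satisfies $\varphi(v)\leq 1/v\leq\delta$. Hence
$\LL\varphi(0)\leq\varphi(0)/\delta+\#\DD$, and
$\LL^n\varphi(0)\leq\delta^{-n}\varphi(0)+C_0$ for a constant $C_0\geq1$.

Put $\Gamma=2C_0+1$, and let $\mathcal C$ be the set of such $\varphi$ with
$\varphi(0)\leq\Gamma$. Fix $m$ with $\delta^m\geq2\Gamma$. Any
$\varphi\in\mathcal C$ has $\varphi(\frac1{2\Gamma})\geq\frac12$, and therefore
$$
\varepsilon:=\tfrac12\delta^{-m}\leq\delta^{-m}\varphi(\delta^{-m}x)
\leq\LL^m\varphi(x)\leq\tfrac12\Gamma .
$$
Thus $\LL^m\varphi=\varepsilon+(1-\varepsilon)\tilde\varphi$ with
$\tilde\varphi\in\mathcal C$. By iteration,
$\sup|\LL^n(\varphi_1-\varphi_2)|=O(\kappa^n)$ uniformly for
$\varphi_1,\varphi_2\in\mathcal C$, where $\kappa=(1-\varepsilon)^{1/m}$. As
$1,\LL1\in\mathcal C$, the sequence $\LL^n1$ has a uniform limit $h$, and
$\LL^n\varphi=h+O(\kappa^n)$ on $\mathcal C$. Applying this to
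$(1+\mathbf 1_{[0,a)})/(1+a)$ and subtracting gives the first claim. The second
follows because $[a,b)$ contains exactly $\delta^n\LL^n\mathbf 1_{[a,b)}(0)$
vertices of level $n$.
\end{proof}

Finally, recall that the conjugates of a Salem number $\delta$ of degree $D$ are
$\delta$, $\delta^{-1}$ and $D-2$ non-real numbers of modulus $1$.

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

\begin{lemma}\label{l:place}
If $\BB$ is neither of Pisot nor of Salem type, there is an embedding $\psi$ of
$F$ into a valued field with $|\psi(\delta)|>1$, such that either the absolute
value is non-archimedean, or $\psi$ is a non-identical embedding into $\C$. For
every vertex $v$, we have $\psi(x)\to\psi(v)$ as $x\to v$ with $x\geq v$ and
$x\in\Per(\BB)$.
\end{lemma}

\begin{proof}
If $\delta$ is not an algebraic integer, then $\Q(\delta)$ has a non-archimedean
absolute value with $|\delta|>1$, and it extends to $F$. If $\delta$ has a
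conjugate $\eta\neq\delta$ with $|\eta|>1$, extend $\delta\mapsto\eta$ to an
embedding $F\to\C$. In the remaining case $F\neq\Q(\delta)$, and some
non-identical embedding $F\to\C$ fixes $\delta$.

We have $|\psi(\delta)|\,|\psi(x)|\leq|\psi(d(x))|+|\psi(Tx)|$. Taking the maximum
over a finite orbit, we see that $|\psi|$ is bounded on $\Per(\BB)$ by
$\max_{d\in\DD}|\psi(d)|/(|\psi(\delta)|-1)$. If $x\in\Per(\BB)$ lies in the
cylinder~\eqref{eq:full}, then $x-v=\delta^{-n}T^nx$, and so
$|\psi(x)-\psi(v)|=O(|\psi(\delta)|^{-n})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Along a subsequence, the convex hulls of the progressions contain a fixed
interval, and hence a fixed cylinder $[v,v+\delta^{-n})$ of level $n$. Apply
$T^n$ to the terms in this cylinder. We obtain a sequence of pairs $(y,t)$ with
$0\leq y<t$ and $t\to0$, such that $y+jt\in\Per(\BB)$ for all integers $j\geq0$
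with $y+jt<1$.

Suppose that the conclusion fails, and take $\psi$ from Lemma~\ref{l:place}. At
the vertex $0$, the lemma gives $\psi(y)\to0$ and $\psi(y+t)\to0$, so
$\psi(t)\to0$. For $i\geq1$, the number $\ell_i=(\beta_1\cdots\beta_i)^{-1}$ has
the expansion $0^{i-1}10^\omega$ and is therefore a vertex. Fix $i$ and choose
$j=j(y,t)$ with $y+jt\in[\ell_i,\ell_i+t)$. Then
$$
jt\to\ell_i\qquad\text{and}\qquad j\psi(t)\to\psi(\ell_i)\neq0 .
$$
In the non-archimedean case this contradicts $|j\psi(t)|\leq|\psi(t)|\to0$. In the
complex case, $\psi(\ell_i)/\ell_i=\lim\psi(t)/t$ does not depend on $i$. Hence
$\psi$ fixes $\beta_{i+1}=\ell_i/\ell_{i+1}$ for all $i\geq1$. These numbers
generate $F$, so $\psi$ is the identity, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

For bases of Pisot type, any rational $t\in I$ works by
Theorem~\ref{thm:known}(2). From now on $\BB$ is of Salem type, so that
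$F=\Q(\delta)$. Let $D$ be the degree of $\delta$, and let $\Psi$ be the set of
the $D-2$ non-real embeddings of $F$. The numbers $\theta_\psi=\psi(\delta)$,
$\psi\in\Psi$, are distinct and have modulus $1$.

We follow the orbits of $L_1(t),\dots,L_k(t)$ while $t$ is confined to smaller and
smaller intervals. Their relative positions are elements of $F$ with bounded
denominators. If their images under $\Psi$ return infinitely often to a bounded
set, then a relative position repeats, and this produces the required $t$. Up to
bounded errors, these images are the slopes of certain continuous functions, so
they form a martingale. The difficulty is that a vector-valued martingale can
escape to infinity along every path, by moving almost orthogonally to its
position. We exclude this by describing the linear relations between the
functions.

Treating slopes as a martingale is a standard device for functions of Zygmund
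type, see~\cite{Makarov}. The comparison of two nearby configurations in
Proposition~\ref{p:indep} is inspired by Ratner's shearing argument~\cite{Ratner}.
No result of these papers is used.

\subsection{Integrating the conjugation}

\begin{lemma}\label{l:G}
For each $\psi\in\Psi$ there is a continuous function $G_\psi:[0,1]\to\C$ with
$G_\psi(0)=0$ and $G_{\bar\psi}=\overline{G_\psi}$ such that
\begin{equation}\label{eq:selfaffine}
G_\psi(x)=G_\psi(v)+\psi(v)(x-v)+(\theta_\psi\delta)^{-n}\,G_\psi\big(\delta^n(x-v)\big)
\end{equation}
on every cylinder $[v,v')$ of level $n$, and
\begin{equation}\label{eq:loglip}
|G_\psi(b)-G_\psi(a)|\leq C(b-a)\Big(1+\log\frac1{b-a}\Big)
\qquad\text{for } 0\leq a<b\leq1 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\theta=\theta_\psi$ and $\mu=\int_0^1\psi(d(x))h(x)\,dx$, and consider the
step functions
$$
g_n(x)=\psi(v_n(x))+\frac{\theta^{-n}\mu}{\theta-1}.
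$$
Then $g_{n+1}(x)-g_n(x)=\theta^{-n-1}\big(\psi(d(T^nx))-\mu\big)$. The integral of
this difference over an interval $J$ is $O(|J|)$ trivially, and $O(\kappa^n)$ by
Lemma~\ref{l:mixing}. Hence $G_\psi(x)=\lim_n\int_0^xg_n$ exists, and summing
$\min(|J|,\kappa^n)$ over $n$ gives~\eqref{eq:loglip}. On the given cylinder,
$g_{n+m}(x)=\psi(v)+\theta^{-n}g_m(\delta^n(x-v))$. Integrating from $v$ to $x$ and
letting $m\to\infty$ gives~\eqref{eq:selfaffine}.
\end{proof}

Let $\partial$ denote the derivative in the sense of distributions. We call
continuous functions $f_1,\dots,f_m$ \emph{independent} on an open interval $J$
if a relation $\sum_iP_i(\partial)f_i=0$ on $J$, with complex polynomials $P_i$,
forces all $P_i$ to vanish.

\begin{lemma}\label{l:base}
The functions $G_\psi$, $\psi\in\Psi$, are independent on every open interval
$J\subset(0,1)$.
\end{lemma}

\begin{proof}
Suppose that $\sum_{\psi,a}\gamma_{\psi,a}\partial^aG_\psi=0$ on $J$. Differentiate
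twice and use~\eqref{eq:selfaffine} on the cylinders~\eqref{eq:full} at a vertex
$v\in J$. For all large $n$ we get
$$
\sum_{\psi,a}\gamma_{\psi,a}\,(\delta^{a+1}/\theta_\psi)^n\,\partial^{a+2}G_\psi=0
\quad\text{on }(0,1).
$$
The numbers $\delta^{a+1}/\theta_\psi$ are distinct, so each term vanishes. If
some $\gamma_{\psi,a}\neq0$, then $G_\psi$ is a polynomial. It satisfies
$G_\psi(\delta x)=\theta_\psi\delta\,G_\psi(x)$ for small $x>0$, and $\theta_\psi$
is not real, so $G_\psi=0$. This contradicts~\eqref{eq:selfaffine} at a non-zero
vertex.
\end{proof}

\subsection{Windows}

Write $L_j(t)=c_j(a_j+t)$ with $a_j,c_j\in F$ and $c_j\neq0$. The numbers $c_j$
remain fixed, but we need to replace $a=(a_1,\dots,a_k)$ by other real vectors.
A \emph{configuration} is a pair $(y,I)$, where $y\in\R^k$ and $I$ is an open
interval with $c_j(y_j+I)\subset(0,1)$ for all $j$. Put
$$
G_{j,\psi}(x)=\frac{G_\psi(c_jx)}{c_j\,\psi(c_j)} .
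$$

An integer $N$ with $\delta^N\geq4^D$ and a number $\rho>0$ will be fixed in
Lemma~\ref{l:windows}. Let $n\geq0$ be a multiple of $N$. A \emph{window} of level
$n$ for $(y,I)$ is a closed interval $W$ with
$\rho\delta^{-n}\leq|W|\leq2\rho\delta^{-n}$ such that the concentric closed
interval $W^*$ of triple length lies in $I$. We cut $W$ into
$\lfloor|W|\delta^{n+N}/\rho\rfloor$ equal parts, its \emph{children}. They are
windows of level $n+N$, and there are at least $\delta^N/2$ of them. Repeating
this $r\geq0$ times gives the \emph{descendants of depth $r$}.

Let $V(W)$ be the number of pairs $(j,t)$ such that $t\in W^*$ and $c_j(y_j+t)$ is
a vertex of level $n$. We call $W$ \emph{regular} if $V(W)=0$. The
\emph{successors} of a window are its maximal regular descendants of positive
depth. For $W=[t_1,t_2]$, let $M(W)$ be the vector of the slopes
$$
M_{j,\psi}(W)=\frac{G_{j,\psi}(y_j+t_2)-G_{j,\psi}(y_j+t_1)}{t_2-t_1},
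\qquad 1\leq j\leq k,\ \psi\in\Psi .
$$
Means over families of windows are always weighted by length.

Let $W$ be regular, of level $n$ and with centre $t_W$. Then $c_j(y_j+W^*)$ lies
in a single cylinder of level $n$. Denote its vertex by $c_jw_j$, so that
$w_j\in F$, and set
$$
y^W_j=\delta^n(y_j+t_W-w_j).
$$
For $t=t_W+\delta^{-n}s\in W^*$, the definition of $T$ and~\eqref{eq:selfaffine} give
\begin{align}
T^n\big(c_j(y_j+t)\big)&=c_j(y^W_j+s),\label{eq:orbit}\\
G_{j,\psi}(y_j+t)&=\text{const}+\delta^{-n}\Big(\psi(w_j)\,s
+\theta_\psi^{-n}\,G_{j,\psi}(y^W_j+s)\Big).\label{eq:zoom}
\end{align}
In particular, $y^W$ belongs to the compact set
$$
X=\big\{z\in\R^k:\ c_j(z_j+[-\rho,\rho])\subset[0,1]\text{ for all }j\big\}.
$$
We put $U=(-\rho/2,\rho/2)$, so that $t_W+\delta^{-n}U\subset W$.

\begin{lemma}\label{l:windows}
One can choose $N$, $\rho$ and $C$, depending only on $\BB$ and $c_1,\dots,c_k$, so
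that every window $W$ of every configuration has the following properties.
\begin{itemize}
\item[1)] For $r\geq1$, the proportion of $W$ not covered by successors of depth at
most $r$ is at most $(V(W)+1)2^{-r-1}$.
\item[2)] $M(W)$ is the mean of $M$ over the successors of $W$.
\item[3)] If $W$ is regular, then $|M_{j,\psi}(W')-\psi(w_j)|\leq C(r+1)$ for each
descendant $W'$ of depth $r$, and the mean of $\|M(W')-M(W)\|^2$ over the
successors $W'$ is at most $C$.
\end{itemize}
\end{lemma}

\begin{proof}
The vertices of level $n$ cut the $k$ intervals $c_j(y_j+W^*)$ into at most
$V(W)+k$ pieces, each inside one cylinder. Their images under $T^n$ have total
length at most $6\rho\sum_j|c_j|$. By Lemma~\ref{l:mixing} applied to these images,
the pieces contain $O\big(\delta^N(\rho+(V(W)+1)\kappa^N)\big)$ vertices of level
$n+N$. The tripled children lie in $W^*$ and cover each point at most four times.
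So the mean of $V$ over the children is at most $C_1(\rho+(V(W)+1)\kappa^N)$, with
$C_1$ independent of $N$, $\rho$ and $y$. Choose $\rho$ and $N$ so that
$\rho,\kappa^N\leq1/(8C_1)$ and $\delta^N\geq4^D$. Then this mean is at most
$(V(W)+1)/4$, which is at most $V(W)/2$ when $W$ is not regular.

Consider the descendants $W'$ of depth $r$ that are not contained in a successor.
By induction on $r$, the sum of $V(W')|W'|/|W|$ over them is at most
$(V(W)+1)2^{-r-1}$. Each has $V(W')\geq1$, which proves Item 1).

These descendants and the successors of depth at most $r$ form a finite partition
of $W$, over which $M$ has mean $M(W)$. By~\eqref{eq:loglip}, the slopes at depth
$r$ are $O(r)$ for fixed $W$. Letting $r\to\infty$ and using Item 1) gives Item 2).

The first estimate of Item 3) follows from~\eqref{eq:zoom} and~\eqref{eq:loglip}.
The second follows from the first and Item 1).
\end{proof}

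In particular, every open subinterval of $I$ contains a regular window, and almost
every point of a window lies in infinitely many of its regular descendants.

\subsection{Linear relations}

We say that the indices $i$ and $j$ are \emph{tied} for $y$ on an open interval $J$
if, for every $\psi\in\Psi$, the function
$G_{i,\psi}(y_i+t)-G_{j,\psi}(y_j+t)$ is affine on $J$. This is an equivalence
relation. By~\eqref{eq:zoom}, ties for $y$ inside $W^*$ correspond to ties for
$y^W$ on the rescaled interval. We call $J$ \emph{stable} for $y$ if any two
indices tied on a subinterval of $J$ are tied on $J$. Every open interval contains
a stable one: take a subinterval with the largest number of tied pairs.

\begin{lemma}\label{l:tied}
Let $W_0$ be a window. If $y^W_i-y^W_j$ takes finitely many values as $W$ runs over
the regular descendants of $W_0$, then $i$ and $j$ are tied for $y$ on a
subinterval of $W_0$.
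\end{lemma}

\begin{proof}
Write $\Delta_W=y_i^W-y_j^W$, so that
$$
w_i-w_j=y_i-y_j-\delta^{-n}\Delta_W .
$$
Some value of $\Delta_W$ occurs at two different levels. Subtracting the two
equations shows that this value lies in $F$. Hence so do $y_i-y_j$ and all
$\Delta_W$. Applying $\psi\in\Psi$, we find that $\psi(w_i-w_j)$ is bounded. By
Item 3) of Lemma~\ref{l:windows}, $M_{i,\psi}-M_{j,\psi}$ is bounded on the regular
descendants of $W_0$, and by Item 2) on all descendants. The continuous functions
$G_{i,\psi}(y_i+t)-G_{j,\psi}(y_j+t)$ are therefore Lipschitz on $W_0$.

Choose a point at which they are all differentiable and which lies in infinitely
many regular descendants $W$. Along these windows, \eqref{eq:zoom} shows that
$G_{i,\psi}(y^W_i+s)-G_{j,\psi}(y^W_j+s)$ differs from an affine function by
$o(1)$, uniformly on $U$. Pass to a subsequence on which $\Delta_W$ is constant
and $y^W\to z\in X$. Then $i$ and $j$ are tied for $z$ on $U$. Since
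$y^W_i-z_i=y^W_j-z_j\to0$, they are also tied for some $y^W$ on a subinterval of
$U$, and hence for $y$ on a subinterval of $W$.
\end{proof}

Next we check that independence survives small shifts.

\begin{lemma}\label{l:shifts}
Let $f_1,\dots,f_m$ be continuous near the closure of a bounded open interval $J$
and independent on $J$, and let $Q\geq1$ be an integer. There is $\varepsilon>0$
with the following property. If $S_1,\dots,S_m\subset(-\varepsilon,\varepsilon)$
have at most $Q$ elements each, and polynomials $P_{i,s}$ of degree less than $Q$
satisfy
$$
\sum_{i=1}^m\sum_{s\in S_i}P_{i,s}(\partial)f_i(t+s)=0\quad\text{on }J,
$$
then all $P_{i,s}$ vanish.
\end{lemma}

\begin{proof}
Suppose that there are non-trivial relations with $\varepsilon\to0$. We may assume
that $\#S_i=Q$. List the elements of $S_i$, each repeated $Q$ times, as
$s_0,\dots,s_{Q^2-1}$. By Newton's form of Hermite interpolation, the functionals
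$\varphi\mapsto\varphi^{(a)}(s)$, with $s\in S_i$ and $a<Q$, and the divided
differences $\varphi\mapsto\varphi[s_0,\dots,s_r]$, with $r<Q^2$, are two bases of
one space. Rewrite each relation in the second basis and scale it so that its
largest coefficient has modulus $1$. Along a subsequence, the coefficients
converge. The divided difference of order $r$ of $f_i(t+\cdot)$ tends to
$\partial^rf_i/r!$ as a distribution on $J$. In the limit we get a non-trivial
relation, contrary to independence.
\end{proof}

\begin{proposition}\label{p:indep}
Let $(y,I)$ be a configuration and $S\subset\{1,\dots,k\}\times\Psi$. Suppose that
whenever $(i,\psi),(j,\psi)\in S$ and $i\neq j$, the indices $i$ and $j$ are not
tied for $y$ on any subinterval of $I$. Then the functions $G_{j,\psi}(y_j+t)$,
$(j,\psi)\in S$, are independent on $I$.
\end{proposition}

\begin{proof}
We use induction on $\#S$, for all configurations at once. The empty set is
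trivial. Suppose that
\begin{equation}\label{eq:relation}
\sum_{(j,\psi)\in S}P_{j,\psi}(\partial)\,G_{j,\psi}(y_j+t)=0\quad\text{on }I
\end{equation}
is a non-trivial relation. By the induction hypothesis, no $P_{j,\psi}$ vanishes.
After applying $\partial^2$, we may assume that each $P_{j,\psi}(\partial)$
annihilates affine functions. Shrinking $I$, we may assume that it is stable. Fix
$(j_0,\psi_0)\in S$, and let $\mathcal J$ be the set of indices $j$ occurring in $S$.

Let $W$ be a regular window of level $n$. By~\eqref{eq:zoom}, the configuration
$(y^W,(-\rho,\rho))$ also satisfies the hypothesis on $S$, and it
satisfies~\eqref{eq:relation} with the operators
$P^W_{j,\psi}(\partial)=\theta_\psi^{-n}P_{j,\psi}(\delta^n\partial)$. These are
non-zero, and their degrees do not depend on $W$.

We claim that the vector $(y^W_j-y^W_{j_0})_{j\in\mathcal J}$ takes only finitely
many values. If not, take a sequence of regular windows on which these vectors
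are pairwise distinct and $y^W\to z\in X$. Write $y^W=z+s^W$ and
$f_{j,\psi}(t)=G_{j,\psi}(z_j+t)$. Choose an interval $J\subset U$ that is stable
for $z$, and an open interval $J'$ whose closure lies in $J$. Put $(i,\psi)$ and
$(j,\psi')$ in the same class of $S$ if $\psi=\psi'$ and $i,j$ are tied for $z$ on
$J$. There are two cases.

\emph{Some class has more than one element.} Take one function $f_{j,\psi}$ from
each class. By the induction hypothesis, these representatives are independent on
$J'$. Far in the sequence we have
$$
\sum_{(j,\psi)\in S}P^W_{j,\psi}(\partial)\,f_{j,\psi}(t+s^W_j)=0\quad\text{on }J',
$$
and each $f_{j,\psi}$ may be replaced by its representative, since the difference
is affine on $J$. As the polynomials are non-zero, Lemma~\ref{l:shifts} shows that
$s^W_i=s^W_j$ for two distinct members $(i,\psi)$, $(j,\psi)$ of one class. Then $i$
and $j$ are tied for $y^W$ on $J'$, contrary to the hypothesis on $S$.

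\emph{All classes are singletons.} By the induction hypothesis, the functions
$f_{j,\psi}$ with $(j,\psi)\in S'=S\setminus\{(j_0,\psi_0)\}$ are independent on
$J'$. Take two windows $W,W'$ far in the sequence, and put
$e_j=s^W_j-s^W_{j_0}$ and $e'_j=s^{W'}_j-s^{W'}_{j_0}$. Translate the variable in
their two relations so that both contain $f_{j_0,\psi_0}(t)$ without a shift.
Eliminating this function gives
$$
\sum_{(j,\psi)\in S'}\Big(\big(P^{W'}_{j_0,\psi_0}P^W_{j,\psi}\big)(\partial)\,f_{j,\psi}(t+e_j)
-\big(P^{W}_{j_0,\psi_0}P^{W'}_{j,\psi}\big)(\partial)\,f_{j,\psi}(t+e'_j)\Big)=0
\quad\text{on }J'.
$$
By Lemma~\ref{l:shifts}, $e_j=e'_j$ for all $j\in\mathcal J$. This contradicts the
choice of the sequence, and the claim follows.

By the claim, Lemma~\ref{l:tied} and the stability of $I$, every $j\in\mathcal J$
is tied to $j_0$ on $I$. So each $\psi$ occurs at most once in $S$, and we may
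replace every $G_{j,\psi}(y_j+t)$ in~\eqref{eq:relation} by
$G_{j_0,\psi}(y_{j_0}+t)$. This contradicts Lemma~\ref{l:base}.
\end{proof}

\begin{corollary}\label{c:blocks}
There is a finite set $E\subset\R$ with the following property. Let $y\in X$ and
$u_{j,\psi}\in\C$, and suppose that $\sum_{j,\psi}u_{j,\psi}G_{j,\psi}(y_j+t)$ is
affine on $U$. Then $\{1,\dots,k\}$ has a partition such that, for every block $B$,
$$
y_i-y_j\in E\quad(i,j\in B)\qquad\text{and}\qquad
\sum_{j\in B}u_{j,\psi}=0\quad(\psi\in\Psi).
$$
\end{corollary}

\begin{proof}
For $z\in X$, choose $J$ and $J'$ as in the preceding proof, and one index from each
class of indices tied for $z$ on $J$. By Proposition~\ref{p:indep}, the functions
$G_{j,\psi}(z_j+t)$, with $j$ a chosen index and $\psi\in\Psi$, are independent on
$J'$. Let $y=z+s$ be close to $z$. Differentiate the given sum twice and apply
Lemma~\ref{l:shifts}. It shows that $\sum_{j\in B}u_{j,\psi}=0$ whenever $B$
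consists of all indices of one class that have a given value of $s_j$. These sets
$B$ form a partition, and $y_i-y_j=z_i-z_j$ for $i,j\in B$. Thus a finite set $E$
serves a neighbourhood of $z$, for all $u$. Finitely many such neighbourhoods
cover $X$.
\end{proof}

\subsection{Recurrence}

We now work with the configuration $(y,I)=(a,I)$ of Theorem~\ref{thm:B}. Implied
constants may depend on $\BB$ and on the maps $L_j$. Let $Y(W)$ be the orthogonal
projection of the vector $\big(M_{j,\psi}(W)-\psi(a_j)\big)_{j,\psi}$ onto the
subspace defined by $\sum_jY_{j,\psi}=0$ for all $\psi$. Since
$Y_{j,\bar\psi}=\overline{Y_{j,\psi}}$, Hermitian products of such vectors are real.

Let $W$ be regular of level $n$, and let $\lambda\in\Z^k$ have coordinate sum zero.
Then $\lambda\cdot y^W=\delta^n\sum_j\lambda_j(a_j-w_j)$, and $c_j\delta^nw_j$ has
the form $\sum_{i=0}^{n-1}d_i\delta^i$ with $d_i\in\DD$. Hence there is an integer
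$q\geq1$, independent of $W$ and $\lambda$, such that
\begin{equation}\label{eq:lattice}
\lambda\cdot y^W\in\tfrac1q\Z[\delta],\quad\text{and both real conjugates of
$\lambda\cdot y^W$ are } O(\|\lambda\|).
\end{equation}
Here we used $y^W\in X$ for the identity, and a geometric series for
$\delta\mapsto\delta^{-1}$. For the other conjugates, Item 3) of
Lemma~\ref{l:windows} gives
\begin{equation}\label{eq:conj}
|\psi(\lambda\cdot y^W)|=\Big|\sum_j\lambda_jY_{j,\psi}(W)\Big|+O(\|\lambda\|),
\qquad\psi\in\Psi .
\end{equation}

\begin{lemma}\label{l:closing}
Suppose that $Y$ is bounded on an infinite sequence of regular windows, each a
descendant of positive depth of the previous one. Then there is $t\in I$ with
$L_1(t),\dots,L_k(t)\in\Per(\BB)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:lattice} and~\eqref{eq:conj}, the differences $y^W_i-y^W_j$ have bounded
denominators and bounded conjugates along the sequence, so they take finitely many
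values. Let $t^*$ be the common point of the windows. For the window $W$ of level
$n$, put $x^{(n)}_j=T^n(L_j(t^*))/c_j$. The vectors $x^{(n)}$ are bounded, and
by~\eqref{eq:orbit} they have the same coordinate differences as $y^W$. Hence there
are windows $W\supset W'$ in the sequence, of levels $n<n'$, such that
$x^{(n)}-x^{(n')}=(\varepsilon,\dots,\varepsilon)$ with $|\varepsilon|\leq\rho/2$. Set
$$
t=t^*+\frac{\varepsilon}{\delta^{n'}-\delta^n}.
$$
Then $|t-t^*|\leq\rho\delta^{-n'}$, so $t\in(W')^*\subset W^*\subset I$.
By~\eqref{eq:orbit}, for every $j$,
$$
T^n(L_j(t))=c_j\big(x^{(n)}_j+\delta^n(t-t^*)\big)
=c_j\big(x^{(n')}_j+\delta^{n'}(t-t^*)\big)=T^{n'}(L_j(t)).
$$
Thus $L_j(t)\in\Per(\BB)$.
\end{proof}

\begin{lemma}\label{l:return}
There is $R_0$ such that every window has a regular descendant $W$ with
$\|Y(W)\|\leq R_0$.
\end{lemma}

\begin{proof}
Suppose not. Then there are windows for which the infimum $R$ of $\|Y\|$ over the
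regular descendants is arbitrarily large. Take such a window, and for its regular
descendants put
$$
e(W)=\|Y(W)\|^2-R^2\geq0 .
$$
We derive a contradiction for large $R$ in four steps. No constant below depends
on $R$.

\medskip
\emph{Step 1: a long chain on which $e$ is small.} Choose a regular descendant $W_0$
with $e(W_0)\leq1$. By Items 2) and 3) of Lemma~\ref{l:windows}, the mean of $e$
over the successors of a regular $W$ is at most $e(W)+C$. By Item 1), regular
children cover at least three quarters of $W$. Since $e\geq0$, one of them has
$e\leq\frac43(e(W)+C)$. We obtain regular windows $W_0,W_1,\dots$, each a child of
the previous one, with $e(W_r)=O(2^r)$. Put $r_0=\lfloor\frac12\log_2R\rfloor$. Using
Item 3) again, we have
\begin{equation}\label{eq:chain}
e(W_r)=O(\sqrt R)\quad\text{and}\quad\|Y(W_r)-Y(W_0)\|=O(\log R)
\qquad\text{for }0\leq r\leq r_0 .
\end{equation}

\emph{Step 2: approximate relations.} We show that for every $\eta>0$, if $R$ is large
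enough, then each $r\leq r_0$ admits a partition $\Pi_r$ of $\{1,\dots,k\}$ whose
blocks $B$ satisfy
\begin{equation}\label{eq:approx}
\dist\big(y^{W_r}_i-y^{W_r}_j,E\big)\leq\eta\quad(i,j\in B),\qquad
\Big|\sum_{j\in B}Y_{j,\psi}(W_r)\Big|\leq\eta\|Y(W_r)\|\quad(\psi\in\Psi).
\end{equation}
Let $W=W_r$ have level $n$, and put $u=Y(W)/\|Y(W)\|$. For a descendant $W'$ of $W$,
write
$$
Z(W')=\langle Y(W')-Y(W),u\rangle=\langle M(W')-M(W),u\rangle\in\R .
$$
If $W'$ is regular, expanding the inequality $e(W')\geq0$ gives
$$
Z(W')\geq-\frac{e(W)+\|Y(W')-Y(W)\|^2}{2R}.
$$
Fix $b\geq1$, and consider the family obtained from $W$ by passing to successors $b$
times. By Lemma~\ref{l:windows}, $Y(W')-Y(W)$ has mean zero and mean square norm at
most $Cb$ over this family. The mean of $|Z|$ is twice the mean of its negative
part, so it is at most $(e(W)+Cb)/R$. A descendant $W''$ of depth $b$ is, up to a
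null set, a union of members of the family, and $Z(W'')$ is the mean of $Z$ over
them, by repeated use of Item 2). As $|W''|\geq\frac12\delta^{-Nb}|W|$, we get
$Z(W'')=O_b(R^{-1/2})$.

By~\eqref{eq:zoom}, this says that the slopes of the function
$$
s\mapsto\sum_{j,\psi}u'_{j,\psi}\,G_{j,\psi}(y^W_j+s),\qquad
u'_{j,\psi}=\theta_\psi^{-n}\,\overline{u_{j,\psi}},
$$
over consecutive intervals of length at most $2\rho\delta^{-Nb}$ covering $U$ agree
up to $O_b(R^{-1/2})$. These functions are equicontinuous, and $b$ is arbitrary. So
for every limit point of the pairs $(y^W,u')$ as $R\to\infty$, the corresponding
function is affine on $U$, and Corollary~\ref{c:blocks} applies. The pairs range
over a compact set, and the block sums of $u$ and $u'$ have equal moduli. Hence
\eqref{eq:approx} cannot fail along a sequence with $R\to\infty$.

\medskip
\emph{Step 3: a common integer vector.} Let $H\subset\R^k$ consist of the vectors
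whose coordinates sum to zero on every block of every $\Pi_r$, $r\leq r_0$. There
are only finitely many possible families of blocks. For each of them, fix a basis
of the corresponding space $H$ consisting of integer vectors.

By~\eqref{eq:chain} and~\eqref{eq:approx}, all these block sums of $Y(W_0)$ have
modulus at most $2\eta R$ when $R$ is large. So each vector $(Y_{j,\psi}(W_0))_j$
lies within $O(\eta R)$ of $H\otimes\C$, whereas $\|Y(W_0)\|\geq R$. For small $\eta$,
there are therefore a basis vector $\lambda$ of $H$ and $\psi_1\in\Psi$ with
$|\sum_j\lambda_jY_{j,\psi_1}(W_0)|\geq cR$, where $c>0$ depends only on $k$ and $D$.
The coordinates of $\lambda$ sum to zero. Put $\xi_r=\lambda\cdot y^{W_r}$.
By~\eqref{eq:conj},
\begin{equation}\label{eq:xi}
|\psi_1(\xi_0)|\geq cR-O(1),\qquad|\psi(\xi_0)|=O(R)\quad(\psi\in\Psi).
\end{equation}

\emph{Step 4: a norm estimate.} Since $\lambda$ sums to zero on each block of $\Pi_r$,
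the number $\xi_r$ is a combination of differences $y^{W_r}_i-y^{W_r}_j$ within
blocks, with bounded integer coefficients. By~\eqref{eq:approx},
$\xi_r=\zeta_r+O(\eta)$, where $\zeta_r$ lies in a finite set $E'\subset\R$. Moreover,
$$
\xi_{r+1}=\delta^N\xi_r-\omega_r ,
$$
where $\omega_r$ lies in a finite subset of $F$, because it is determined by
$\lambda$ and by $N$ digits from $\DD$ for each $j$. Neither finite set depends on
$\eta$ or $R$. The numbers $\zeta_{r+1}-\delta^N\zeta_r+\omega_r$ thus belong to a
fixed finite set and are $O(\eta)$. We now fix $\eta$ small enough for Step 3 and so
small that these numbers vanish. Then $\zeta_r$ obeys the same recurrence as
$\xi_r$, and $\delta^N\geq4^D$ gives
$$
|\xi_0-\zeta_0|=\delta^{-Nr_0}|\xi_{r_0}-\zeta_{r_0}|=O(R^{-D}).
$$
For large $R$ we have $r_0\geq\#E'$, so two of the $\zeta_r$ coincide. The recurrence
then shows that $\zeta_0$ lies in the finite set $E'\cap F$.
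By~\eqref{eq:lattice} and~\eqref{eq:xi}, $\xi_0-\zeta_0$ is a non-zero element of $F$
with bounded denominator, so its norm is bounded away from zero. On the other
hand, its second real conjugate is $O(1)$ and its $D-2$ non-real conjugates are
$O(R)$. Its norm is therefore $O(R^{-2})$, a contradiction for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Start from any window of $(a,I)$, and alternately pass to a child and apply
Lemma~\ref{l:return}. This produces a sequence of regular windows to which
Lemma~\ref{l:closing} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

Assume (1). Theorem~\ref{thm:B} for the maps $t\mapsto x+t$, $x\in A$, on a short
interval $(0,\varepsilon)$ gives (2), and (2) implies (3). For the maps
$t\mapsto jt$, $1\leq j\leq k$, on $(0,1/k)$, it gives (4).

If (3) holds, the translates of $\{0,\frac1k,\dots,\frac{k-1}k\}$, $k\geq2$, satisfy
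the hypothesis of Theorem~\ref{thm:A} with $c=\frac12$, and (1) follows.

Finally, assume (4). As long as $kt<1/\delta$, the map $T$ multiplies each of
$t,\dots,kt$ by $\delta$, and it preserves $\Per(\BB)$. So we may assume that
$kt\geq1/\delta$. Theorem~\ref{thm:A} applies with $c=1/(2\delta)$ and gives (1).
\qed

\section{Comments}

Theorem~\ref{thm:C} shows that Salem numbers cannot be removed from the conclusion
of Theorem~\ref{thm:A}, and that no further condition on the base can be added to
it. For the stronger hypothesis of Theorem~\ref{thm:known}(1), neither is known.

For a base of Salem type, allowing constant maps $L_j$ in Theorem~\ref{thm:B} would
be equivalent to the equality $\Per(\BB)=\Q(\delta)\cap[0,1)$, that is, to Schmidt's
conjecture and its analogue for alternate bases raised in~\cite{MP24}. Our proof
does not reach this case, because it chooses among many windows at every step,
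while the orbit of a fixed number leaves no choice. Since it relies on
compactness, it also gives no bound on the periods of the numbers $L_j(t)$.

\end{document}
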